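\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Pack}[1]{\textsc{$#1$-Packing}}
\newcommand{\containment}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}

\title{On the Optimal Kernel Size for Packing Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study how far polynomial-time preprocessing can shrink an instance of
\Pack{P_d}, which asks for $k$ vertex-disjoint paths on $d$ vertices each. Dell
and Marx (SODA 2012) gave a kernel with $\Oh(k^{5/2})$ edges for $d=4$, and asked
whether $\Oh(k^2)$ edges suffice for $d=4$ and $d=5$. We answer both questions
negatively. Unless \containment, there is no tree $H$ other than a star for which
\Pack{H} can be compressed to $\Oh(k^{5/2-\epsilon})$ bits, for any
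$\epsilon>0$. For paths on at least seven vertices the lower bound rises to
$k^{3-\epsilon}$.

We complement this with kernels of $\Oh(k^{5/2})$ edges for $d=5$ and $d=6$. The
optimal exponent is therefore exactly $5/2$ for $d\in\{4,5,6\}$, and for no other
path. The lower bounds come from a cross-composition that stores its inputs in
tables and forces a packing to blank out all but one cell. The kernels use the
$q$-expansion lemma to find irrelevant edges.
\end{abstract}

\section{Introduction}

Packing problems are among the basic test cases for the theory of preprocessing.
For a fixed connected graph $H$, the \Pack{H} problem asks whether a graph
contains $k$ vertex-disjoint copies of $H$. It is NP-complete whenever $H$ has at
least three vertices~\cite{KH}, and general results on set packing give a kernel
with $\Oh(k^{|V(H)|})$ edges~\cite{Fellows}. The methods of Dell and van
Melkebeek~\cite{DvM} made it possible to ask for the best exponent in such a
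bound. Dell and Marx~\cite{DM} took up this question for packing. Assuming
$\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, they excluded kernels of
size $\Oh(k^{2-\epsilon})$ for every connected $H$ on at least three vertices.
This is tight for stars, which have kernels with $\Oh(k^2)$ edges~\cite{DM,PS}.

This paper concerns the next simplest patterns. Let $P_d$ be the path on $d$
vertices, so that $P_4$ is the smallest tree that is not a star. Dell and Marx
found a kernel with $\Oh(k^{5/2})$ edges for \Pack{P_4}, and asked whether
\Pack{P_4} and \Pack{P_5} have kernels with $\Oh(k^2)$ edges. Koana and
Kumabe~\cite{KK} recently obtained a kernel with $\Oh(k^2)$ \emph{vertices} for
\Pack{P_5}, and record the question about edges as open. Is the fractional
exponent $5/2$ an artifact of the algorithm, or a property of the problem?

\textbf{Our results.}
We show that it is a property of the problem. For every tree $H$ that is not a
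star, \Pack{H} has no kernel of $\Oh(k^{5/2-\epsilon})$ bits unless
\containment, even if the output may be an instance of another problem
(Theorem~\ref{thm:trees}). Hence the exponent of Dell and Marx for $P_4$ is
optimal, and stars are the only trees with quadratic kernels. For $P_d$ with
$d\ge7$ we exclude size $\Oh(k^{3-\epsilon})$ (Theorem~\ref{thm:long}).

Our starting point is Jansen's sparsification lower bound for
\textsc{Treewidth}~\cite{Jansen}. It stores many instances in a table, a layout
that goes back to Dell and Marx, and adds \emph{blanker} vertices that force a
solution to hide everything except one instance. With $n$ units of the parameter,
that layout holds $n^2$ instances. We hold about $n^{5/2}$ by using $\sqrt n$
tables of dimensions $\sqrt n\times\sqrt n$, in which every cell is a vertex
whose adjacencies store $n$ bits. The blanking takes place in two stages. First,
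copies of $H$ are forced onto all cells outside one row and one column. This
leaves a second family of copies no choice but to consume the selected row,
except for one cell. To let all tables share the same blankers we use the induced
matchings of Ruzsa and Szemer\'edi~\cite{RS}, built from Behrend's
spheres~\cite{Behrend}. Constructions of this kind entered kernelization
through~\cite{DvM}.

On the positive side, we give kernels with $\Oh(k^{5/2})$ edges for \Pack{P_5}
and \Pack{P_6} (Theorem~\ref{thm:kernel}). As in the $P_4$ kernel of Dell and
Marx, the main step reduces the maximum degree to $\Oh(k^{3/2})$. As in Jansen's
kernel for \textsc{Treewidth} parameterized by vertex cover~\cite{Jansen}, the
$q$-expansion lemma~\cite{FLMPS,Thomasse} reserves private substitutes with which
a solution can be repaired. Our substitutes may all be occupied. In that case we
cut two paths of the solution and reconnect the pieces, which works up to $d=6$.
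Together the results give the following optimal exponents; the first column was
known.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
pattern & $P_3$ & $P_4,\ P_5,\ P_6$ & $P_d$ with $d\ge 7$\\ \hline
exponent & $2$ & $5/2$ & at least $3$
\end{tabular}
\end{center}

\textbf{Related work.}
Polynomial lower bounds for packing sets and cliques appear in~\cite{DM,HW}. Koana
and Kumabe~\cite{KK} study upper and lower bounds for subdivided stars. The full
version of~\cite{DM} also treats kernels for longer paths; we do not use that
result. We know of no earlier lower bound with an exponent above two for packing
a path.

\section{Preliminaries}

\textbf{Parameterized complexity and kernels.}
We write $[n]$ for $\{1,\dots,n\}$. A \emph{generalized kernel of size $h(k)$} for
a parameterized problem is a polynomial-time algorithm that turns an instance with
parameter $k$ into an equivalent instance, of some fixed problem, whose bitsize
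and parameter are at most $h(k)$. It is a \emph{kernel} if the two problems
coincide.

\textbf{Cross-composition.}
We need the following special case of the theorem on cross-compositions of bounded
cost.

\begin{theorem}[\cite{BJK}]\label{thm:cross}
Let $L$ be an NP-hard language, let $Q$ be a parameterized problem, and let
$\delta,\epsilon>0$. Suppose that a polynomial-time algorithm maps any $t$ strings
of a common length $s$ to an instance of $Q$ that has parameter at most
$t^{1/\delta+o(1)}s^{\Oh(1)}$, and is positive if and only if one of the strings
is in $L$. If $Q$ has a generalized kernel of size $\Oh(k^{\delta-\epsilon})$,
then \containment.
\end{theorem}

\textbf{Graphs.}
Graphs are finite and simple. A \emph{copy} of $H$ is a subgraph isomorphic to
$H$, not necessarily induced. A \emph{packing} is a set of vertex-disjoint copies.
A \emph{star} is a tree in which one vertex is adjacent to all others. We use the
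$q$-expansion lemma~\cite{FLMPS,Thomasse} in the following form.

\begin{lemma}\label{lem:expansion}
Given a bipartite graph with sides $R$ and $W$ and an integer $q\ge1$, one can
compute in polynomial time a set $W'\subseteq W$ with $|W\setminus W'|\le q|R|$,
and for each $r\in N(W')$ a set of $q$ neighbors of $r$ in $W'$, such that these
sets are pairwise disjoint.
\end{lemma}
\begin{proof}
Start with $W'=W$. If the sets do not exist, then Hall's theorem gives a nonempty
$R'\subseteq N(W')$ with fewer than $q|R'|$ neighbors in $W'$, and a matching
algorithm finds it. Remove these neighbors from $W'$ and repeat. The sets $R'$ of
different rounds are disjoint, so at most $q|R|$ vertices are removed.
\qed
\end{proof}

\textbf{Spheres.}
Fix a dimension $D\ge3$. The squared norms of the vectors in $[m]^D$ take at most
$Dm^2$ values. Throughout, $A\subseteq[m]^D$ consists of all vectors with a most
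frequent norm, so that $|A|\ge m^{D-2}/D$. We take $m$ large enough that
$|A|\ge2$. The vectors of $A\times A\subseteq[m]^{2D}$ also have a common norm.

\begin{lemma}[cf.~\cite{Behrend,RS}]\label{lem:sphere}
Let $a,a',a''$ be vectors of equal norm, and let $b,b'$ be arbitrary vectors. If
$b'+a''=b+a$ and $b'+2a''=b+2a'$, then $a=a'=a''$ and $b=b'$.
\end{lemma}
\begin{proof}
Subtracting the equations gives $a+a''=2a'$. The midpoint of two distinct points
of a sphere is not on the sphere. Hence $a=a''=a'$, and then $b=b'$.
\qed
\end{proof}

\section{Kernel Lower Bounds for Packing Trees}

For a fixed tree $H$ we consider the following problem.

\begin{quote}
\Pack{H}\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Parameter:} $k$.\\
\textbf{Question:} Does $G$ contain $k$ vertex-disjoint copies of $H$?
\end{quote}

\begin{theorem}\label{thm:trees}
Let $H$ be a tree that is not a star. If \Pack{H} has a generalized kernel of size
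$\Oh(k^{5/2-\epsilon})$ for some $\epsilon>0$, then \containment.
\end{theorem}

Fix such a tree; it has at least four vertices. Section~\ref{sec:control} shows
how a Boolean formula can decide which vertices a packing has to cover.
Section~\ref{sec:construction} builds a graph that stores data, and
Section~\ref{sec:properties} shows that a packing can read one bit of it. The
composition follows in Section~\ref{sec:composition}, and
Section~\ref{sec:long} strengthens the bound for long paths.

\subsection{The Intermediate Problem}\label{sec:control}

\begin{definition}
A \emph{board} is a graph $L$ with a set $U$ of \emph{terminals} and pairwise
disjoint nonempty \emph{guard sets} $\Gamma_1,\dots,\Gamma_g\subseteq
V(L)\setminus U$, such that every copy of $H$ in $L$ contains at least two
terminals. A set $T\subseteq U$ is \emph{feasible} if $L-(U\setminus T)$ has a
packing of $|T|/2$ copies that leaves a vertex of every guard set uncovered.
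\end{definition}

Each copy in such a packing contains exactly two terminals, which we call
\emph{partners}. The empty set is feasible. The next lemma uses gadgets in the
style of Kirkpatrick and Hell~\cite{KH}, and the truth-setting rings of the
classical reduction to three-dimensional matching~\cite{GJ}.

\begin{lemma}\label{lem:control}
Suppose we are given a board, an even integer $\tau\le|U|$, and a CNF formula
$\varphi$ that has a variable $z_u$ for each $u\in U$ and possibly other
variables. Assume that every satisfying assignment makes exactly $\tau$ of the
variables $z_u$ true. In polynomial time one can construct an instance $(G,k)$ of
\Pack{H} with $k=\Oh(|\varphi|+|U|+g)$ that is positive if and only if $\varphi$
has a satisfying assignment for which $\{u: z_u\text{ is true}\}$ is feasible.
\end{lemma}
\begin{proof}
We extend $L$ to $G$, and assign weights to the vertices for use in the analysis.
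Terminals have weight $1/2$. Vertices whose weight is not specified have weight
zero.

For each variable $z$, let $n_z$ be two plus its number of occurrences. Add a
cyclic sequence of $2n_z$ new copies of $H$, called \emph{blocks}. In each block
choose three distinct vertices: a \emph{left} and a \emph{right} vertex of weight
$1/4$, and a \emph{tip} of weight $1/2$. Odd-numbered blocks belong to the literal
$z$ and even-numbered blocks to $\neg z$. For $u\in U$, the tip of the first block
of $z_u$ is \emph{reserved}. Put $N=\sum_z n_z$, and let $M$ be the number of
clauses, all of which we may assume to be nonempty.

Let $\Lambda$ be a set of vertices with a common weight $\omega<1$. A \emph{picker
with list $\Lambda$} is a new copy of $H$ from which one leaf has been removed.
The former neighbor of that leaf is the \emph{head}. It receives weight $1-\omega$
and is made adjacent to all of $\Lambda$. Thus a picker and any vertex of its list
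form a copy of $H$. Add the following pickers.
\begin{enumerate}
\item For each two cyclically consecutive blocks of a variable, a picker whose
list consists of the right vertex of the first and the left vertex of the second.
\item For each $u\in U$, a picker whose list consists of $u$ and the reserved tip
of $z_u$.
\item For each clause, a picker whose list contains one unreserved tip of each of
its literals. Different clauses use different tips.
\item Another $N-\tau-M\ge0$ pickers, each listing all unreserved tips.
\item For each guard set, a picker with that set as its list.
\end{enumerate}
There are $3N+|U|+g-\tau$ pickers. Set $k=4N+|U|+g-\tau/2$. The terminals, the
blocks and the five types of heads have total weight
\[
\frac{|U|}2+2N+\frac{3N}2+\frac{|U|}2+\frac M2+\frac{N-\tau-M}2+g=k .
\]

($\Leftarrow$) Take a satisfying assignment whose set $T$ of true terminals is
feasible. Pack the $\tau/2$ copies that witness this, and the $N$ blocks of false
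literals. Each picker of type~1 takes the vertex of its list that lies in a block
of a true literal. The picker of $u$ takes the reserved tip if $u\in T$, and $u$
otherwise. The blocks of true literals have $N-\tau$ unreserved tips. Each clause
picker takes one of them, and the pickers of type~4 take the rest. Each picker of
type~5 takes an uncovered vertex of its guard set. This gives $k$ disjoint copies.

($\Rightarrow$) Every copy of $H$ in $G$ has weight at least one. Indeed, a picker
has fewer vertices than $H$, so a copy that contains a head also contains a vertex
of the corresponding list. A copy without a head is connected, so it is a block or
lies in $L$, where it contains two terminals.

In a packing of $k$ copies, therefore, each copy has weight exactly one and each
vertex of positive weight is covered. For a picker of types 1--4, the copy through
its head contains exactly one other vertex of positive weight. That vertex is in
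the list, and we say that it is \emph{picked}. For a picker of type~5, the copy
contains a vertex of the guard set and no vertex of positive weight except the
head.

Call a block \emph{intact} if it belongs to the packing, and \emph{broken}
otherwise. All three weighted vertices of a broken block are picked. Hence a
picker of type~1 lies between one intact and one broken block, and the two states
alternate around each cycle. Declare a literal true if its blocks are broken. The
pickers of type~3 show that this assignment satisfies $\varphi$.

Let $T=\{u:z_u\text{ is true}\}$. If $u\notin T$, then the reserved tip of $z_u$
is in an intact block, so $u$ is picked. If $u\in T$, then that tip is picked by
the only picker that lists it, so $u$ is not picked. The copies that lie in $L$
thus cover exactly the terminals of $T$, two each. By the pickers of type~5 they
miss a vertex of every guard set. So $T$ is feasible.
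\qed
\end{proof}

\subsection{The Construction}\label{sec:construction}

Let $H^\circ$ be the tree obtained by deleting the leaves of $H$. Since $H$ is not
a star, $H^\circ$ has at least two vertices. Among the leaves of $H^\circ$, choose
a vertex $c$ whose degree $\Delta\ge2$ in $H$ is smallest. Let $c'$ be its
neighbor in $H^\circ$; its other $\Delta-1$ neighbors are leaves of $H$. Let $H'$
be the component of $H-c$ that contains $c'$.

Put $B=[m]^D\times\{0\}^D$. A \emph{query} is an element $(b,i,j,p)$ of
\[
\Q=B\times A\times A\times[m]^{2D}.
\]
We regard $b$ as a table, $i$ as a row, $j$ as a column, and $p$ as a position
within the cell $(i,j)\in[m]^{2D}$. Given data $f\colon\Q\to\{0,1\}$, construct a
graph $L_f$ as follows.
\begin{enumerate}
\item Create the terminals. These are the \emph{row terminals} $x(b,i)$ for
$b\in B$ and $i\in A$, the \emph{blankers} $y(p)$ and $y'(p)$ for
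$p\in[3m]^{2D}$, and the \emph{readers} $w(p)$ for $p\in[m]^{2D}$.
\item To each terminal $y'(p)$ and each terminal $w(p)$ attach a private copy of
$H'$, by identifying $c'$ with the terminal.
\item For $b\in B$ and $i,j\in A$, create a \emph{connector} $v(b,i,j)$ with
$\Delta-2$ private leaves. Make it adjacent to
\[
x(b,i),\qquad y\bigl(b+(i,j)\bigr),\qquad y'\bigl(b+2(i,j)\bigr),
\]
and to each reader $w(p)$ with $f(b,i,j,p)=1$.
\item For $b\in B$ and $j\in A$, let the column $\{v(b,i,j):i\in A\}$ be a guard
set.
\end{enumerate}
To the query $(b,i,j,p)$ we associate the set of terminals
\begin{multline*}
T(b,i,j,p)=\{x(b,i),w(p)\}\\
\cup\bigl\{y(b+a),\,y'(b+2a):a\in(A\setminus\{i\})\times(A\setminus\{j\})\bigr\}.
\end{multline*}
Its size is $2+2(|A|-1)^2$, whatever the query.

\textbf{Intuition.}
A connector completes a copy of $H$ when it is given one terminal that carries
$H'$ and one terminal that serves as a leaf. The row terminal can only be paired
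with the reader, but it may use any cell of row $i$ that has a one in position
$p$. We want to leave it only the cell $(i,j)$. Placing blankers on row $i$ itself
would fail for small trees, since the row terminal and the reader could then each
take a blanker as partner. So the blankers occupy the \emph{other} rows. In every
column except $j$ this leaves a single cell, the one in row $i$, and the guard set
of that column claims it. One query activates about as many blankers as a table
has cells, which is what limits the size of the tables.

\subsection{Properties of the Constructed Instance}\label{sec:properties}

\begin{lemma}\label{lem:board}
The graph $L_f$, with its terminals and guard sets, is a board.
\end{lemma}
\begin{proof}
Suppose that a copy of $H$ contains at most one terminal. Then $H$ embeds into a
tree $J$ of the following form: take $H'$, and attach to $c'$ some number of new
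neighbors, each with $\Delta-2$ leaves of its own. The new vertices have degree
less than $\Delta$, and the vertices of $H'-c'$ have the same degree in $J$ as in
$H$. So all vertices of degree at least $\Delta$ in $J$ lie in its subtree
$H^\circ-c$.

By the choice of $c$, every leaf of $H^\circ$ has degree at least $\Delta$ in $H$,
and is therefore mapped into $H^\circ-c$. Every other vertex of $H^\circ$ lies on
a path between two leaves of $H^\circ$. As $J$ is a tree, that vertex is mapped
into $H^\circ-c$ as well. This is impossible, because $H^\circ-c$ has fewer
vertices than $H^\circ$.
\qed
\end{proof}

\begin{lemma}\label{lem:read}
The set $T(b,i,j,p)$ is feasible in $L_f$ if and only if $f(b,i,j,p)=1$.
\end{lemma}
\begin{proof}
Write $T=T(b,i,j,p)$ and $C=(A\setminus\{i\})\times(A\setminus\{j\})$.

($\Leftarrow$) For each $a\in C$, the connector $v(b,a)$ with its leaves, the
terminal $y(b+a)$, and the terminal $y'(b+2a)$ with its copy of $H'$ form a copy
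of $H$. So do $v(b,i,j)$, $x(b,i)$ and $w(p)$ with their attachments. These copies
are disjoint. In table $b$ they miss $v(b,i,j')$ for each column $j'\ne j$, and
they miss all but one connector of column $j$. They do not touch the connectors of
other tables. Hence $T$ is feasible.

($\Rightarrow$) Consider a packing that witnesses feasibility. Terminals are
pairwise nonadjacent, as are connectors, and all other vertices lie in pendant
subtrees. The copy containing two partners therefore contains a connector adjacent
to both.

The neighbors of $x(b,i)$ are the connectors $v(b,i,j')$. The two blankers
adjacent to such a connector are not in $T$, since $(i,j')\notin C$. So the
partner of $x(b,i)$ is $w(p)$, and the blankers of $T$ are paired among
themselves. Each connector has just one neighbor of the form $y(\cdot)$ and one of
the form $y'(\cdot)$. Thus, for $a\in C$, the partner of $y(b+a)$ is some
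$y'(b+2a')$ with $a'\in C$. If $v(b',a'')$ is the connector joining them, then
$b'+a''=b+a$ and $b'+2a''=b+2a'$. By Lemma~\ref{lem:sphere} this connector is
$v(b,a)$.

So the packing covers $v(b,a)$ for all $a\in C$. For each $j'\neq j$, the
uncovered vertex of column $j'$ of table $b$ must then be $v(b,i,j')$. The only
connector that remains to join $x(b,i)$ and $w(p)$ is $v(b,i,j)$. Hence
$f(b,i,j,p)=1$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trees}}\label{sec:composition}

We isolate the properties that the composition needs, since they will be used
twice.

\begin{definition}
A \emph{lookup scheme of type $(\alpha,\gamma)$} provides the following for each
sufficiently large $m$.
\begin{itemize}
\item A set $\Q$ of $\Omega(m^\alpha)$ queries, each encoded in $\Oh(\log m)$
bits.
\item A set $U$ of $\Oh(m^\gamma)$ terminals, and subsets $T(\iota)\subseteq U$,
for $\iota\in\Q$, of a common even size.
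\item For each $f\colon\Q\to\{0,1\}$, a board $L_f$ with terminals $U$ and
$\Oh(m^\gamma)$ guard sets, in which $T(\iota)$ is feasible if and only if
$f(\iota)=1$.
\item Boolean circuits of size $(\log m)^{\Oh(1)}$: one that tests whether its
input $\iota$ is in $\Q$, and for each $u\in U$ one that tests whether
$u\in T(\iota)$.
\end{itemize}
These objects must be computable from $m$ and $f$ in time $m^{\Oh(1)}$.
\end{definition}

\begin{lemma}\label{lem:compose}
If $H$ has a lookup scheme of type $(\alpha,\gamma)$, and \Pack{H} has a
generalized kernel of size $\Oh(k^{\alpha/\gamma-\epsilon})$ for some
$\epsilon>0$, then \containment.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm:cross} to \textsc{3-Sat}. Given $t$ binary strings of
length $s$, choose $m=\Oh(t^{1/\alpha})$ with $|\Q|\ge t$. Assign an input string
$\sigma^\iota$ to each query $\iota$, so that every input is used. For
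$\ell\in[s]$ and $e\in\{0,1\}$, let $f_{\ell,e}(\iota)=1$ exactly when the
$\ell$-th bit of $\sigma^\iota$ is $e$. The disjoint union $L$ of the $2s$ boards
$L_{f_{\ell,e}}$ is a board. A set of terminals is feasible in $L$ if and only if
its part in each of the $2s$ boards is feasible.

Build a circuit whose inputs are a bit string $\iota$, a string
$\sigma\in\{0,1\}^s$, and a truth assignment. It checks that $\iota\in\Q$ and that
$\sigma$ encodes a 3-CNF formula satisfied by the assignment. For each terminal
$u$ of each board $L_{f_{\ell,e}}$, it has a gate $z_u$ that is true exactly when
$\sigma_\ell=e$ and $u\in T(\iota)$. The standard translation, with one variable
per gate, turns the accepting computations into the satisfying assignments of a
CNF formula $\varphi$ of size $s^{\Oh(1)}m^\gamma(\log m)^{\Oh(1)}$. Every such
assignment makes $\tau=s\,|T(\iota)|$ of the variables $z_u$ true, and $\tau$ does
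not depend on $\iota$.

The true terminals form a feasible set if and only if
$f_{\ell,\sigma_\ell}(\iota)=1$ for all $\ell$, that is, if and only if
$\sigma=\sigma^\iota$. So the instance produced by Lemma~\ref{lem:control} is
positive exactly when one of the inputs is a satisfiable formula. It is
constructed in polynomial time, and its parameter is at most
$t^{\gamma/\alpha+o(1)}s^{\Oh(1)}$.
\qed
\end{proof}

The construction of Section~\ref{sec:construction} has
$m^{3D}|A|^2=\Omega(m^{5D-4})$ queries, and $\Oh(m^{2D})$ terminals and guard
sets. Membership in $A$ is a range check and a comparison of a sum of squares with
a fixed number. Testing $\iota\in\Q$ or $u\in T(\iota)$ thus takes a constant
number of arithmetic operations on $\Oh(\log m)$-bit integers. By
Lemmas~\ref{lem:board} and~\ref{lem:read} we have a lookup scheme of type
$(5D-4,\,2D)$. The ratio of these numbers is $5/2-2/D$. Choosing $D>2/\epsilon$
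and applying Lemma~\ref{lem:compose} proves Theorem~\ref{thm:trees}.

\begin{corollary}
Let $H$ be a tree that is not a star, and let $\epsilon>0$. Unless \containment,
\Pack{H} has no kernel with $\Oh(k^{5/4-\epsilon})$ vertices, and no kernel with
$\Oh(k^{3/2-\epsilon})$ vertices whose output parameter is $\Oh(k)$.
\end{corollary}
\begin{proof}
An output graph on $n$ vertices can be stored in $\Oh(n^2)$ bits, which gives the
first claim. If the output parameter is $\Oh(k)$, then a greedy packing either
solves the instance or yields $\Oh(k)$ vertices that meet all copies of $H$. A
graph with no copy of the tree $H$ has no subgraph of minimum degree $|V(H)|-1$
or more, so it has $\Oh(n)$ edges. The output therefore has $\Oh(kn)$ edges, and
fits in $\Oh(kn\log n)$ bits.
\qed
\end{proof}

\subsection{Longer Paths}\label{sec:long}

For longer paths we can use lengths to stop the blankers from changing partners.
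One stage of blanking is then enough.

\begin{theorem}\label{thm:long}
Let $d\ge7$. If \Pack{P_d} has a generalized kernel of size $\Oh(k^{3-\epsilon})$
for some $\epsilon>0$, then \containment.
\end{theorem}
\begin{proof}
We give a lookup scheme without guard sets. The queries are the triples
$(b,a,p)\in[m]^D\times A\times[m]^D$. The terminals are $x(b)$ and $w(p)$ for
$b,p\in[m]^D$, and $y(p)$ and $y'(p)$ for $p\in[3m]^D$. Each terminal is an end of
a private path. The number of vertices on that path, including the terminal, is
its \emph{reach}:
\[
y\colon 2,\qquad y'\colon d-3,\qquad x\colon 3,\qquad w\colon d-4 .
\]
For $b\in[m]^D$ and $a\in A$, add a connector $v(b,a)$ adjacent to $x(b)$,
$y(b+a)$, $y'(b+2a)$, and each $w(p)$ with $f(b,a,p)=1$. A path with at most one
terminal has at most $d-2$ vertices, so this is a board. Define
\[
T(b,a,p)=\{x(b),w(p)\}\cup\{y(b+a'),\,y'(b+2a'):a'\in A\setminus\{a\}\}.
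\]

If $f(b,a,p)=1$, join $x(b)$ to $w(p)$ through $v(b,a)$, and join $y(b+a')$ to
$y'(b+2a')$ through $v(b,a')$ for $a'\neq a$. With the private paths, this gives
disjoint copies of $P_d$.

Conversely, suppose that $T(b,a,p)$ is feasible. A path that contains exactly two
terminals joins them through one connector. Beyond each terminal it follows the
private path or ends at a connector. If the reaches are $\lambda,\lambda'\ge2$, it
thus has at most $\lambda+\lambda'+1$ vertices. The partner of a terminal
$y(\cdot)$ must therefore have reach at least $d-3$. Since $d\ge7$, only the
terminals $y'(\cdot)$ qualify. By Lemma~\ref{lem:sphere}, these pairs use all
connectors $v(b,a')$ with $a'\ne a$. The remaining terminals $x(b)$ and $w(p)$ are
partners, and they can only be joined through $v(b,a)$. Hence $f(b,a,p)=1$.

The circuits are obtained as before. The scheme has type $(3D-2,\,D)$, so
Lemma~\ref{lem:compose} with $D>2/\epsilon$ completes the proof.
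\qed
\end{proof}

\section{A Kernel for Paths on at Most Six Vertices}

Fix $d\in\{4,5,6\}$ and an instance $(G,k)$ of \Pack{P_d} with $k\ge1$. The case
$d=4$ is due to Dell and Marx~\cite{DM}; our argument covers it at no extra cost.
We first show how to simplify the instance at a vertex $x$ of large degree.

A \emph{$\lambda$-tail} of $x$ is a path on $\lambda$ vertices in $G-x$ that starts
at a neighbor of $x$. Compute a maximal family of disjoint $3$-tails of $x$.
Suppose it has at least $dk+2$ members. Then every packing of $k-1$ paths in $G-x$
misses two of them, and these two form a path on seven vertices with $x$. So
$(G,k)$ is equivalent to $(G-x,k-1)$.

Otherwise, let $Z$ be the set of the at most $3(dk+1)$ vertices on these tails.
Consider a component of $G-x-Z$ that contains a neighbor $v$ of $x$. No path on
three vertices in it starts at $v$, so it is a star with center $v$. In
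particular, it contains at most two neighbors of $x$. Divide these components into
the single vertices and the larger stars, and let $\T_0$ be a class with the most
members. Then
\[
|\T_0|\ge(\deg(x)-|Z|)/4 .
\]

\begin{definition}
A \emph{request} is a pair $(s,\lambda)\in R:=Z\times\{1,2,3\}$. A component
$K\in\T_0$ \emph{serves} $(s,\lambda)$ if it contains a path on $\lambda$ vertices
that starts at a neighbor of $s$.
\end{definition}

Apply Lemma~\ref{lem:expansion} to this relation, with
$q=d\lceil\sqrt k\rceil+d+9$. We obtain $\T\subseteq\T_0$ such that each request
served by a member of $\T$ has $q$ \emph{private} components in $\T$ that serve
it. There is a constant $C$ such that $\deg(x)>Ck^{3/2}$ implies
$|\T_0|\ge2q|R|+dk+9$. In that case $|\T|\ge q|R|+dk+9$, so some $K_0\in\T$ is not
private to any request. Let $v\in K_0$ be a neighbor of $x$.

\begin{lemma}\label{lem:edge}
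If $\deg(x)>Ck^{3/2}$ and $G$ has a packing of $k$ copies of $P_d$, then it has
one that does not use the edge $xv$.
\end{lemma}
\begin{proof}
Let $\PP$ be a packing of $k$ paths in which a path $\Pi$ uses $xv$. It suffices
to rearrange $\PP$ into $k$ disjoint paths that avoid $xv$ and have \emph{at
least} $d$ vertices each.

Let $S\subseteq Z$ be the set of vertices other than $x$ that have a neighbor in a
component of $\T$ and lie outside these components. A component in
$\T\setminus\{K_0\}$ is \emph{free} if $\PP$ does not meet it. There are at least
eight free components. Call $s\in S$ \emph{rich} if each request $(s,\lambda)$
served by $\T$ has at least eight free private components, and \emph{poor}
otherwise. Each rearrangement below uses at most eight free components, so these
can always be chosen distinct.

Follow $\Pi$ from $x$ through $v$. If it ends without leaving $K_0$, then this
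part of $\Pi$ is a tail on at most two vertices. Replace it by an equally long
tail in a free component. This is possible because the members of $\T$ are all
single vertices or all larger stars. From now on, let $s\in S$ be the first vertex
after $v$ that is outside $K_0$.

The packing covers $dk$ vertices, and meets at least $q-7$ private components of
each poor vertex. So there are at most $dk/(q-7)<\sqrt k$ poor vertices. The path
$\Pi$ and the paths through poor vertices together meet at most $d(1+\sqrt k)<q$
components. We can therefore choose a private component $K$ of $(s,1)$ that none
of these paths meets. Thus every path of $\PP$ that meets $K$ differs from $\Pi$,
avoids $x$, and contains no poor vertex.

\textbf{Case 1: the members of $\T$ are single vertices.}
Let $K=\{u\}$. Then $u$ is adjacent to both $x$ and $s$. If $u$ is uncovered,
replace $v$ by $u$ in $\Pi$. If $u$ is an end of a path $\Pi'\in\PP$, its neighbor
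on $\Pi'$ is rich. Replace $u$ in $\Pi'$ by a free private component of that
neighbor, and then replace $v$ by $u$ in $\Pi$.

Otherwise $u$ is an inner vertex of a path $\Pi'\in\PP$, and its neighbors
$s',s''$ on $\Pi'$ are rich. Deleting $v$ and $u$ splits $\Pi$ and $\Pi'$ into
four \emph{halves}, which start at $x$, $s$, $s'$ and $s''$. In each of the two
paths, a largest half has at least $\lceil(d-1)/2\rceil\ge d-3$ vertices; here we
use $d\le6$. Choose the names $s',s''$ so that the halves of $x$ and $s''$ both
have at least $d-3$ vertices, or the halves of $s$ and $s'$ both do.

Extend every half that consists of one vertex to a half with two vertices. For $s$
use the vertex $v$, and for $x$, $s'$ and $s''$ use an adjacent free component.
Now join the halves of $s$ and $s''$ through $u$. Join the halves of $x$ and $s'$
through a free private component of $(s',1)$, which is adjacent to both. Each of
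the two new paths has at least $(d-3)+1+2=d$ vertices. They replace $\Pi$ and
$\Pi'$.

\textbf{Case 2: the members of $\T$ have at least two vertices.}
Now every free component contains a path on two vertices that starts at any
prescribed vertex. Let $o\in K_0$ be the vertex that precedes $s$ on $\Pi$. Let
$u\in K$ be a neighbor of $s$, and let $v'\in K$ be a neighbor of $x$. As $v'$ is
a center of $K$, the vertices $u$ and $v'$ are equal or adjacent.

Suppose that a path of $\PP$ contains $u$ or $v'$ and has only one vertex
$s^\circ$ in $S$. It meets $K$ in at most two end segments. Each of them starts at
a neighbor of $s^\circ$ and has at most three vertices. Since $s^\circ$ is rich,
we can replace each segment by an equally long one in a free private component of
$s^\circ$. Do this for the at most two paths concerned. A path on $d$ vertices
cannot lie inside the star $K$. Hence every path that still contains $u$ or $v'$
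has at least two vertices in $S$.

If $u$ and $v'$ are now both uncovered, replace $\Pi$ by the following path: a
$2$-tail of $x$ in a free component, then $x$, then $v'$, then $u$ if $u\ne v'$,
then $s$ and $o$. It has at least six vertices.

Otherwise let $u^*=u$ if $u$ is covered, and $u^*=v'$ if it is not. Let $\Pi'$ be
the path containing $u^*$. Follow $\Pi'$ from $u^*$, in a direction in which it
leaves $K$, up to the first vertex $s''$ outside $K$. Then $s''\in S$. Let $s'$ be
another vertex of $S$ on $\Pi'$. Both are rich. Replace $\Pi$ and $\Pi'$ by the
following two paths.
\begin{itemize}
\item The first visits $o$, $s$ and $u$, moves to $u^*$ if $u^*\ne u$, and follows
$\Pi'$ to $s''$. It ends with two vertices of a free private component of
$(s'',1)$.
\item The second starts with a $2$-tail of $x$ in a free component and visits $x$.
It crosses a free private component of $(s',1)$ to reach $s'$, and ends with a
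vertex of another such component.
\end{itemize}
These paths have at least six vertices each, avoid $xv$, and are disjoint from
each other and from the rest of the packing.
\qed
\end{proof}

Once the degrees are small, a marking argument bounds the whole graph.

\begin{lemma}\label{lem:degree}
If $G$ has maximum degree at most $\Delta\ge1$, then in polynomial time one can
decide the instance $(G,k)$, or find a subgraph $G'$ with $\Oh(k\Delta)$ vertices
and edges such that $(G',k)$ is equivalent to $(G,k)$.
\end{lemma}
\begin{proof}
Compute a maximal packing. If it has at least $k$ paths, we are done. Otherwise
its vertex set $X$ has size less than $dk$ and meets every copy of $P_d$. Take a
depth-first search forest of $G-X$. Each vertex has fewer than $d$ ancestors,
counting itself, and each edge of $G-X$ joins a vertex to one of its ancestors.
Let $Y$ consist of all ancestors of the vertices of $G-X$ that have a neighbor in
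$X$. Then $|Y|=\Oh(k\Delta)$. Trees of the forest that avoid $Y$ are components of
$G$ without a copy of $P_d$, and we delete them.

For $y\in Y$, let $U_y$ be the set of its ancestors. Let $C_y$ be the union of the
subtrees rooted at those children of $y$ that are not in $Y$. The sets $C_y$ are
disjoint, and all edges leaving $C_y$ end in $U_y$. A copy of $P_d$ that meets
$C_y$ also meets $X$, so it contains a vertex of $U_y$. A packing therefore uses
fewer than $d^2$ vertices of $C_y$.

Call two subsets $W,W'\subseteq C_y$ of size less than $d^2$ \emph{similar} if
some isomorphism from $G[W\cup U_y]$ to $G[W'\cup U_y]$ fixes each vertex of
$U_y$. The number of similarity classes is bounded by a constant. Mark one subset
of each class, and delete the unmarked vertices of $C_y$. In any packing, the part
in $C_y$ can be replaced by the marked subset similar to it, independently for
each $y$. So the answer does not change.

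There remain $\Oh(k\Delta)$ vertices. At most $dk\Delta$ edges meet $X$, and the
other edges number fewer than $d$ per vertex.
\qed
\end{proof}

\begin{theorem}\label{thm:kernel}
For $d\in\{4,5,6\}$, \Pack{P_d} has a kernel with $\Oh(k^{5/2})$ edges that can be
encoded in $\Oh(k^{5/2}\log k)$ bits. Unless the kernel decides the instance, it
outputs a subgraph of the input and does not increase $k$.
\end{theorem}
\begin{proof}
While $k\ge1$ and some vertex $x$ has degree more than $Ck^{3/2}$, proceed as
above. If $dk+2$ disjoint $3$-tails are found, delete $x$ and decrease $k$ by one.
Otherwise delete the edge $xv$, which is safe by Lemma~\ref{lem:edge}. Each step
takes polynomial time and removes an edge. If $k$ reaches zero, the instance is
positive. Otherwise we apply Lemma~\ref{lem:degree} with $\Delta=\Oh(k^{3/2})$,
and store the result as a list of edges.
\qed
\end{proof}

\section{Conclusion}

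Unless \containment, the optimal kernel exponent for packing paths on four, five
or six vertices is $5/2$, and quadratic kernels for packing a tree exist only for
stars. Several questions remain.

For $d\ge7$ we have proved only a lower bound. The boards of
Section~\ref{sec:long} use connectors that are single vertices, whereas longer
paths can cross deeper components. Can such components be used to raise the
exponent further, or is three the right value for all $d\ge7$?

Our lower bound uses the tree structure twice. A leaf gives each picker a single
head, and the degree argument of Lemma~\ref{lem:board} rules out copies with one
terminal. Does the bound $k^{5/2-\epsilon}$ hold for every connected pattern that
is not a star? Finally, for $P_5$ our bounds leave the optimal number of vertices
open. For kernels that keep the parameter linear in $k$, it lies between
$k^{3/2-\epsilon}$ and the best known upper bound, which is quadratic~\cite{KK}.

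\end{document}
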